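\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\s}{\vspace{0.2cm}}
\newcommand{\Hn}{{\mathbb H}^n}
\newcommand{\Em}{{\mathbb E}^m}
\newcommand{\T}{\mathcal T}
\newcommand{\rec}{\mathop{\rm rec}\nolimits}
\newcommand{\lin}{\mathop{\rm lin}\nolimits}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]

\begin{document}

\title[On finite-sided fundamental polyhedra]{On geometrically finite groups without finite-sided fundamental polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge 4$ there are geometrically finite Kleinian groups with no finite-sided convex fundamental polyhedron, where, as usual, the sides of a fundamental polyhedron are required to be paired by the group. We first determine the shape of such a polyhedron near a cusp. We then show that a geometrically finite orbifold can be glued from finitely many finite-sided convex polyhedra if and only if each cusp group acts effectively on its axis; if at most one cusp is irrational, the same condition decides whether a single polyhedron suffices. Finally, we construct a family of groups, depending on an angle $\theta$, which have a finite-sided fundamental polyhedron exactly when $\theta/\pi$ is rational. These groups contain elements of order two.
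\end{abstract}

\maketitle

%%%%%%%%%%%%%%
\section*{Introduction}
Geometrically finite Kleinian groups were introduced by Ahlfors \cite{Ahlfors} as the groups having a fundamental polyhedron with finitely many sides. In dimension $3$, Beardon and Maskit \cite{B-M} and Marden \cite{Marden} characterized them in terms of the limit set and of the quotient, and such characterizations now serve as the definition in all dimensions. Apanasov (see \cite{Apanasov}) observed that in dimension $4$ a geometrically finite group can have a Dirichlet polyhedron with infinitely many sides; the cause is a parabolic element acting as an irrational screw motion. Bowditch \cite{Bowditch} determined exactly when a Dirichlet polyhedron is finite-sided, and gave a geometrically finite group for which none of them is; see also \cite[Chapter 12]{Ratcliffe}. This leaves the question of whether some other choice of convex fundamental polyhedron can always be made, so that the original definition is equivalent to the later ones after all. A negative answer is stated in the survey \cite[Sect.~2]{Kapovich}, with a reference to Apanasov. However, the examples known to us concern Dirichlet polyhedra, and we know of no earlier proof that treats all fundamental polyhedra.

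Our main purpose is to prove that the answer is negative in every dimension $n\ge4$. We use the term fundamental polyhedron as in \cite{Maskit}, so that each side is carried onto a side by an element of the group; these are the exact convex fundamental polyhedra of \cite{Ratcliffe}. Poincar\'e's theorem applies equally to a finite collection of polyhedra with paired sides \cite{E-P}, and for these we obtain a complete answer (Theorem \ref{thm:criterion}). Each cusp group acts on a horosphere, where it has an axis, the largest subspace on which a subgroup of finite index acts by translations; the cusp is irrational if the axis is not the whole horosphere. A geometrically finite group arises from finitely many finite-sided polyhedra if and only if every cusp group acts effectively on its axis. For groups with at most one irrational cusp, this condition is also equivalent to the existence of a single finite-sided fundamental polyhedron. In Theorem \ref{thm:example} we give explicit groups for which the condition fails. They preserve orientation, they can be chosen to leave no proper subspace invariant, and each has a free subgroup of index two that does have a finite-sided fundamental polyhedron.

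The obstruction arises as follows. The translates of a finite-sided polyhedron cut a small horosphere in a tessellation by finite-sided Euclidean polyhedra. Counting volume, we find the largest dimension of the cone of directions in which a tile is unbounded. Since tiles meet along whole sides, a cone of this dimension is handed on unchanged from a tile to its neighbors, all along the cusp. It is therefore invariant under a subgroup of finite index in the cusp group, and hence under a torus of rotations. A polyhedral cone can have this symmetry only in a trivial way, and it follows that each tile is a product with the space normal to the axis. An element fixing the axis pointwise then maps each tile onto itself.

Our obstruction needs torsion, and it needs the pairing of whole sides. If one excludes torsion, or drops the pairing, then a single finite-sided polyhedron exists whenever there is at most one irrational cusp. For two or more irrational cusps, we do not decide these two variants of the question.

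%%%%%%%%%%%%%%
\section{Kleinian groups and their cusps}

\subsection{Kleinian groups}\label{sec:kleinian}
A {\em Kleinian group} is a discrete group $\Gamma$ of isometries of $\Hn$, $n\ge2$; it may have torsion. We denote its limit set by $\Lambda$. We set $m=n-1$ and regard $\Hn$ as the set of points $(x,h)$, where $x\in\Em$ and the {\em height} $h$ is positive. The distance is given by
\begin{equation}\label{eq:dist}
\cosh d\big((x,h),(x',h')\big)=\frac{|x-x'|^2+h^2+h'^2}{2hh'}.
\end{equation}
If $Y\subset\Em$ is convex, then $Y\times(0,\infty)$ is convex in $\Hn$.

Let $p$ be the fixed point of a parabolic element of $\Gamma$, and let $G$ be its stabilizer. If we normalize so that $p=\infty$, then $G$ preserves height and acts on $\Em$ as an infinite discrete group of Euclidean isometries. The point $p$ is {\em bounded} if $(\Lambda-\{p\})/G$ is compact. A limit point is {\em conical} if infinitely many points of some orbit lie within bounded distance of a geodesic ray ending there. The group $\Gamma$ is {\em geometrically finite} if every limit point is either conical or a bounded parabolic fixed point. This property clearly passes to Kleinian groups containing $\Gamma$ with finite index.

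We need two facts from \cite{Bowditch}. First, in a geometrically finite group every parabolic fixed point is bounded, and these points fall into finitely many orbits, called {\em cusps}. Second, a Kleinian group with a finite-sided fundamental polyhedron is geometrically finite.

\subsection{Definitions of fundamental polyhedra}
A {\em polyhedron}, in Euclidean or hyperbolic space, is a set with non-empty interior which is the intersection of a locally finite, possibly empty, family of closed half-spaces. In particular, it is convex. Its {\em sides} are its faces of codimension one.

\s
\noindent
{\bf Definition 1:} A {\em tessellation} is a locally finite covering of the space by polyhedra, called {\em tiles}, where distinct tiles have disjoint interiors, and every side of a tile is also a side of another tile.

\s
\noindent
{\bf Definition 2:} A polyhedron $P\subset\Hn$ is a {\em fundamental polyhedron} for $\Gamma$ if the translates $\gamma(P)$, $\gamma\in\Gamma$, are distinct and form a tessellation.

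\s

Here the last condition of Definition 1 says that every side of $P$ is mapped onto a side of $P$, possibly the same one, by a non-trivial element of $\Gamma$.

\s
\noindent
{\bf Definition 3:} A {\em finite fundamental system} for $\Gamma$ is a finite set of finite-sided polyhedra $P_1,\ldots,P_N$, where the translates $\gamma(P_i)$, $\gamma\in\Gamma$, $i=1,\ldots,N$, are distinct and form a tessellation.

\s

A finite-sided fundamental polyhedron is thus a finite fundamental system with $N=1$.

\subsection{The axis of a cusp}\label{sec:axis}
Let $G$ be an infinite discrete group of isometries of $\Em$. By Bieberbach's theorem (see \cite[Sect.~5.4]{Ratcliffe}), $G$ has a free abelian subgroup $A$ of finite index, of some rank $r\ge1$, which acts effectively, as a lattice of translations, on an $r$-dimensional affine subspace $V$. We place the origin in $V$. Then each $a\in A$ has the form
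$$a(x)=R_a(x)+\tau_a,$$
where $\tau_a\in V$, and $R_a$ is an orthogonal transformation fixing $V$ pointwise. Let $T$ be the closure of the group of all $R_a$. Replacing $A$ by a subgroup of finite index, we can assume that $T$ is connected. Then the $R_a$ remain dense in $T$ when $a$ is restricted to any subgroup of finite index in $A$.

Let $E\supset V$ be the subspace fixed pointwise by $T$, and let $W$ be its orthogonal complement. Note that $A$ acts on $E$ by translations, and that $W$ is spanned by the vectors $R(x)-x$, with $R\in T$ and $x\in\Em$.

\begin{Prop}\label{prop:axis}
A point $x$ lies in $E$ if and only if, for every $g\in G$, there is a $k>0$ so that the points $g^{kj}(x)$, $j\in{\mathbb Z}$, lie on a line. In particular, $E$ depends only on $G$, and is invariant under $G$.
\end{Prop}
\begin{proof}
If $x\in E$, choose $k$ so that $g^k\in A$. If $x\notin E$, let $w\ne0$ be its component in $W$. Since no subgroup of finite index in $A$ fixes the vector $w$, there is a generator $a$ of $A$ with $R_a^k(w)\ne w$ for all $k>0$. The component of $a^{kj}(x)$ in $V$ is a non-constant affine function of $j$. If these points were on a line, the component $R_a^{kj}(w)$ in $W$ would also be an affine function of $j$. This is impossible, for it is bounded and not constant.
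\end{proof}

We call $E$ the {\em axis} of $G$. The elements of $G$ fixing $E$ pointwise form a finite group $K$, the {\em kernel} of $G$. We say that $G$ is {\em rational} if $E=\Em$, and {\em irrational} otherwise; a rational group has trivial kernel. We use the same words for a cusp with stabilizer $G$. Since $r\ge1$ and $\dim W\neq1$, irrational cusps occur only for $n\ge4$.

For $\rho>0$, the {\em tube} $Z_\rho$ is the set of points of $\Em$ at distance at most $\rho$ from $V$. It is convex and $A$-invariant. The product of a fundamental parallelepiped in $V$ with the ball of radius $\rho$ in $V^\perp$ is a fundamental set for the action of $A$ on it. Hence $Z_\rho/A$ is compact, and
\begin{equation}\label{eq:tube}
\vol(Z_\rho/A)=c\,\rho^{m-r},
\end{equation}
where $c>0$ does not depend on $\rho$.

\subsection{Orbits near a cusp}
The following fact is well known.

\begin{Prop}\label{prop:orbit}
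Let $\infty$ be a parabolic fixed point of the geometrically finite group $\Gamma$, and let $o\in\Hn$. Then there are $\rho$ and $h_0$ so that $\Lambda-\{\infty\}\subset Z_\rho$ and $\Gamma(o)\subset Z_\rho\times(0,h_0)$.
\end{Prop}
\begin{proof}
The first inclusion holds for large $\rho$ because $\infty$ is bounded. The second is clear if $\Gamma=G$, so we assume that $\Lambda$ has at least two points. The points within a given hyperbolic distance of $Z_\rho\times(0,h_0)$ lie in a larger set of the same form; hence it suffices to treat one point $o$. We take it on a geodesic with both endpoints in $\Lambda$, so that $\Gamma(o)\subset Z_\rho\times(0,\infty)$.

Fix $a\in A$, $a\ne1$. It moves the points of $Z_\rho$ a bounded Euclidean distance, so $d(a(y),y)\to0$ as the height of $y\in Z_\rho\times(0,\infty)$ tends to infinity. On the other hand, the numbers $d(a\gamma(o),\gamma(o))=d(\gamma^{-1}a\gamma(o),o)$ are positive, and so, by discreteness, they are bounded away from zero. Hence the height is bounded on $\Gamma(o)$.
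\end{proof}

%%%%%%%%%%%%%%
\section{Invariant tessellations of Euclidean space}

\subsection{Recession cones}
Let $Q\subset\Em$ be a finite-sided polyhedron, given by inequalities $\ell_i(x)\le c_i$, one for each side, where the $\ell_i$ are linear. Its {\em recession cone} $\rec Q$ is the set of vectors $u$ with $Q+u\subset Q$; it is given by the inequalities $\ell_i(u)\le0$. We write $\lin Q$ for the space of vectors $u$ with $Q+u=Q$, which is the common kernel of the $\ell_i$. For the side $F$ defined by $\ell_j$, we have
$$\rec F=\rec Q\cap\ker\ell_j,\qquad \lin F=\lin Q.$$
By the Minkowski--Weyl theorem, $Q=Q_0+\rec Q$ for some compact convex set $Q_0\subset Q$, which we can enlarge so that it has interior points.

\begin{Prop}\label{prop:cover}
Let $\mathcal S$ be a non-empty family of finite-sided polyhedra in a Euclidean space, with disjoint interiors, and falling into finitely many congruence classes. Assume that every side of a member of $\mathcal S$ is a side of another member. Then $\mathcal S$ is a tessellation, and any two tiles are joined by a finite chain of tiles in which consecutive ones have a common side.
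\end{Prop}
\begin{proof}
Each point $x$ of a member $Q$ lies in a translate of $Q_0$ contained in $Q$. Contracting this translate towards $x$, we see that $Q$ meets the unit ball about $x$ in a set whose volume is bounded below, independently of $x$ and $Q$. Since the interiors are disjoint, $\mathcal S$ is locally finite.

Let $U$ be the union of the members that can be reached by chains from a given one; it is closed. Let $Y$ be the union of the faces of codimension at least two of all members. By local finiteness, the complement of $Y$ is open, dense and connected. A point of $U-Y$ is either interior to a member, or interior to a side shared by two members, which lie on opposite sides of it. Hence $U-Y$ is both open and closed in the complement of $Y$. It follows that $U$ is the whole space, and therefore also that every member has been reached.
\end{proof}

\subsection{The size of the cones}
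For the rest of this section, $G$, $A$, $r$, $V$, $T$, $E$ and $W$ are as in Sect.~\ref{sec:axis}, and $\T$ is an $A$-invariant tessellation of $\Em$ by finite-sided polyhedra. We assume that $A$ permutes the tiles freely, with finitely many orbits.

\begin{Prop}\label{prop:volume}
The largest dimension of the recession cone of a tile of $\T$ is $m-r$.
\end{Prop}
\begin{proof}
Let $Q_1,\ldots,Q_N$ represent the orbits of tiles. By \eqref{eq:tube},
\begin{equation}\label{eq:sum}
\sum_{i=1}^N\vol(Q_i\cap Z_\rho)=c\,\rho^{m-r}.
\end{equation}
Let $Q=Q_0+C$ be one of these tiles, where $C=\rec Q$ has dimension $e$. If $C$ contained a non-zero vector of $V$, then $Q\cap Z_\rho$ would have infinite volume for large $\rho$. Hence $C\cap V=\{0\}$, and so there is a constant $\kappa$ with $|u|\le\kappa\dist(u,V)$ for all $u\in C$.

Write $C(t)$ for the set of vectors of $C$ of length at most $t$, and choose $t_0$ so that $Q_0$ lies within distance $t_0$ of the origin. For $\rho>t_0$ we have
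$$Q_0+C(\rho-t_0)\ \subset\ Q\cap Z_\rho\ \subset\ Q_0+C\big(\kappa(\rho+t_0)\big).$$
Since $Q_0$ is compact and has interior points, the volume of $Q\cap Z_\rho$ lies between two positive multiples of $\rho^e$ for large $\rho$. The result now follows from \eqref{eq:sum}.
\end{proof}

\subsection{The product structure}
It is in the next proposition that we use the fact that tiles meet along whole sides. The way in which the recession cones of a finite polyhedral complex fit together is studied in \cite{BG-S}; our complex is infinite, and we argue directly.

\begin{Prop}\label{prop:product}
Every tile of $\T$ is invariant under translation by the vectors of $W$.
\end{Prop}
\begin{proof}
If $r=m$, then $W=\{0\}$; so we assume that $r<m$. Let $C$ be the recession cone of some tile, with $\dim C=m-r$. Let $L$ be its linear span, and let $\pi$ be the projection onto the $r$-dimensional Euclidean space $\Em/L$. Let $\T_C$ be the set of tiles whose recession cone is $C$, and let $A_C$ be the group of those $a\in A$ for which $R_a(C)=C$. Then $A_C$ acts by isometries on $\Em/L$. If $Q$ and $a(Q)$ both lie in $\T_C$, then $a\in A_C$; hence $\T_C$ consists of finitely many $A_C$-orbits.

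We first show that the sets $\pi(Q)$, $Q\in\T_C$, cover $\Em/L$. They are compact polyhedra, and they fall into finitely many congruence classes. Fix a vector $u$ in the relative interior of $C$, and let $Q\in\T_C$ be given by the inequalities $\ell_i(x)\le c_i$. Since $\ell_i\le0$ on $C$, either $\ell_i$ vanishes on $L$, or $\ell_i(u)<0$. The inequalities of the second kind hold strictly at $x+tu$, for any $x$, once $t$ is large. It follows that $Q+L$ is defined by the inequalities of the first kind, and that, if $x$ is interior to $Q+L$, then $x+tu$ is interior to $Q$ for all large $t$. In particular, distinct tiles of $\T_C$ have projections with disjoint interiors.

It also follows that each side of $\pi(Q)$ has the form $\pi(F)$, where $F$ is a side of $Q$ whose functional $\ell_j$ vanishes on $L$. Let $Q'$ be the other tile having $F$ as a side. Computing the recession cone of $F$ from each of the two tiles, we obtain
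$$\rec Q'\cap\ker\ell_j=\rec F=C\cap\ker\ell_j=C.$$
If $\rec Q'$ contained a vector outside $\ker\ell_j$, its dimension would exceed $m-r$, contrary to Proposition \ref{prop:volume}. Hence $Q'\in\T_C$, and $\pi(F)$ is a side of $\pi(Q')$. Proposition \ref{prop:cover} now shows that the projections cover $\Em/L$.

We next show that $T$ preserves $C$. By the above, the translates of some compact set under $A_C$ cover $\Em/L$. Hence the orbit of the origin, which consists of the points $\pi(\tau_a)$, $a\in A_C$, comes within bounded distance of every point, and so it spans $\Em/L$. Since this space has dimension $r$, we conclude that $A_C$ has finite index in $A$, and that $V+L=\Em$. Then the $R_a$, $a\in A_C$, are dense in $T$; since $C$ is closed, $T$ preserves $C$, and also $L$.

Let $R\in T$ and $x\in\Em$. Writing $x=v+l$, with $v\in V$ and $l\in L$, we have $R(x)-x=R(l)-l\in L$. Hence $W\subset L$. Now regard $C$ as a polyhedron in $L$. The connected group $T$ permutes the finitely many outward unit normals to its sides, and so it fixes each of them. These normals therefore lie in $E$, and are orthogonal to $W$. It follows that $W\subset C$; that is, $W\subset\lin Q$ for $Q\in\T_C$.

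Finally, two tiles with a common side $F$ both have $\lin Q=\lin F$. By Proposition \ref{prop:cover}, applied to $\T$, the space $\lin Q$ is the same for all tiles.
\end{proof}

\begin{Cor}\label{cor:kernel}
The kernel of $G$ maps every tile of $\T$ onto itself.
\end{Cor}
\begin{proof}
An isometry $g$ fixing $E$ pointwise is linear and preserves $W$. Hence $g(x)-x\in W$ for all $x$.
\end{proof}

%%%%%%%%%%%%%%
\section{Cross-sections at a cusp}
Let $\Gamma$ be a geometrically finite group with a finite fundamental system $P_1,\ldots,P_N$, and let $\infty$ be a parabolic fixed point, with stabilizer $G$. We say that a tile $P=\gamma(P_i)$ is {\em tall} if it contains points of arbitrarily great height. None of the half-spaces defining a tall tile is a Euclidean half-ball; each is either bounded by a vertical hyperplane, or is the exterior of a half-ball. Hence a tall tile contains the vertical ray above each of its points. Since it has finitely many sides, it agrees, above some height, with $Q\times(0,\infty)$, where $Q\subset\Em$ is a finite-sided polyhedron. We call $Q$ the {\em cross-section} of $P$.

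\begin{Prop}\label{prop:cross}
The cross-sections of the tall tiles form a tessellation of $\Em$. The group $G$ permutes them freely, with finitely many orbits.
\end{Prop}
\begin{proof}
Choose points $o_i\in P_i$. By Proposition \ref{prop:orbit}, all their orbits lie in some $Z_\rho\times(0,h_0)$; thus every tile meets this set. Let $\mathcal F$ be the family of tiles that also meet $Z_\rho\times[h_0,\infty)$. By convexity, each of them meets $Z_\rho\times\{h_0\}$, which is compact modulo $A$. By local finiteness, $\mathcal F$ consists of finitely many $A$-orbits. Since $\mathcal F$ covers $Z_\rho\times[h_0,\infty)$, and $A$ preserves height, some tile is tall. Conversely, a tall tile $\gamma(P_i)$ contains the vertical ray above $\gamma(o_i)$, and so belongs to $\mathcal F$. Hence the tall tiles form a finite non-zero number of $A$-orbits.

Distinct tall tiles have cross-sections with disjoint interiors. Since $\Gamma$ permutes the tiles freely, $G$ permutes the cross-sections freely. Let $F$ be a side of the cross-section of $P$. Then $P$ has a side which agrees with $F\times(0,\infty)$ above some height. This is also a side of another tile $P'$. Then $P'$ is tall, and $F$ is a side of its cross-section. The result now follows from Proposition \ref{prop:cover}.
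\end{proof}

%%%%%%%%%%%%%%
\section{Groups with finite fundamental systems}
Let $X\subset\Hn$ be a non-empty finite union of $\Gamma$-orbits. For $y\in X$, the {\em Dirichlet cell} $D(y)$ is the set of points that are at least as close to $y$ as to any other point of $X$. These cells form a $\Gamma$-invariant tessellation. If $X$ is the orbit of one point with trivial stabilizer, they are the usual Dirichlet polyhedra.

In the following theorem, the necessity of the condition rests on the preceding sections. The sufficiency follows Bowditch's treatment of Dirichlet tessellations \cite{Bowditch}, in which the centers are placed high above the axes of the cusps.

\begin{Thm}\label{thm:criterion}
Let $\Gamma$ be a geometrically finite group with $k$ irrational cusps. Then $\Gamma$ has a finite fundamental system if and only if every cusp has trivial kernel. In that case, it has one consisting of $\max(k,1)$ Dirichlet cells.
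\end{Thm}
\begin{proof}
Suppose that $\Gamma$ has a finite fundamental system, and normalize a given parabolic fixed point to be $\infty$. By Proposition \ref{prop:cross} and Corollary \ref{cor:kernel}, the kernel maps each cross-section onto itself. Since $G$ permutes the cross-sections freely, the kernel is trivial.

Suppose conversely that all kernels are trivial. If $k=0$, let $X$ be the orbit of any point with trivial stabilizer. Every axis is all of $\Em$, so Lemma \ref{lem:dirichlet} below shows that the Dirichlet polyhedron is finite-sided.

If $k>0$, let $p_1,\ldots,p_k$ represent the irrational cusps, and fix $o\in\Hn$. By Proposition \ref{prop:orbit}, there is a horoball $H_j$ at each $p_j$ which is disjoint from $\Gamma(o)$. Fix $i$, normalize so that $p_i=\infty$, and let $h$ be the height of $o$. Unless $j=i$ and $\gamma\in G$, the horoball $\gamma(H_j)$ is a Euclidean ball, tangent to $\Em$ at a limit point $\xi\in Z_\rho$. Since $Z_\rho/A$ is compact, there is a constant $c_0$, independent of $\xi$, and there is a point $(x,h)\in A(o)$ with $|x-\xi|\le c_0$. This point is not in $\gamma(H_j)$, so the diameter of that ball is at most $(c_0^2+h^2)/h$.

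Since the kernel is trivial, each non-trivial element of the countable group $G$ fixes at most a proper affine subspace of the axis $E$. Hence some point of $E$ has trivial stabilizer in $G$. We choose $y_i\in H_i$ above this point, at a height greater than $(c_0^2+h^2)/h$.

Having done this for each $i$, let $X$ be the union of the orbits of $y_1,\ldots,y_k$. In the normalization $p_i=\infty$, the point $\gamma(y_j)$ is strictly lower than $y_i$, unless $j=i$ and $\gamma\in G$. Hence the $y_i$ lie in distinct orbits and have trivial stabilizers in $\Gamma$, and the highest points of $X$ are those of $G(y_i)$, which lie above the axis. At a rational cusp, every point lies above the axis. By Lemma \ref{lem:dirichlet}, the cells $D(y_1),\ldots,D(y_k)$ form a finite fundamental system.
\end{proof}

The next lemma is essentially contained in \cite{Bowditch}; we include a proof.

\begin{Lem}\label{lem:dirichlet}
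Let $\Gamma$ be geometrically finite, and let $X$ be a non-empty finite union of orbits. Assume that, whenever a parabolic fixed point is normalized to be $\infty$, the highest points of $X$ lie above the axis. Then every Dirichlet cell of $X$ is finite-sided.
\end{Lem}
\begin{proof}
Let $D=D(y)$. By a bisector we mean the bisector of $y$ and another point $y'\in X$. By compactness, it suffices to show that each point $\zeta$ of the closure of $D$ in the closed ball has a neighborhood in which only finitely many bisectors meet $D$.

In the ball model, the half-space of points closer to $y'$ than to $y$ contains $y'$, and its Euclidean diameter tends to zero as $y'$ leaves compact sets. Since $X$ accumulates only on $\Lambda$, this settles the case that $\zeta\notin\Lambda$.

Let $\zeta\in\Lambda$. The ray from $y$ to $\zeta$ lies in $D$, so the distance to $X$ tends to infinity along it. Hence $\zeta$ is not conical. It is therefore a parabolic fixed point, which we normalize to be $\infty$. By Proposition \ref{prop:orbit}, $X\subset Z_\rho\times(0,h_0)$, so the points of $X$ above any given positive height fall into finitely many $A$-orbits. Hence there is a greatest height $h_1$, and there is an $h_2$, $0<h_2<h_1$, so that all lower points of $X$ have height at most $h_2$. Since the vertical ray above $y$ lies in $D$, formula \eqref{eq:dist} shows that $y$ has height $h_1$. By hypothesis, the highest points are the points $(x_i+\tau_a,h_1)$, where $a\in A$, and $x_i$ runs over a finite subset of $E$. We can assume that $y=(x_1,h_1)$.

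Let $(x,h)\in D$. Then $x_1$ is a nearest point to $x$ among the points $x_1+\tau_a$, so the component of $x$ in $V$ is bounded. If $(x,h)$ lies on the bisector defined by $(x_i+\tau_b,h_1)$, then likewise $x_i+\tau_b$ is a nearest point to $x$ among the points $x_i+\tau_a$, so $\tau_b$ is bounded. Hence only finitely many bisectors defined by highest points meet $D$.

Let $t$ be the Euclidean norm of $(x,h)\in D$, and let $(x',h')\in X$, with $h'\le h_2$. Since $x'\in Z_\rho$, and the component of $x$ in $V$ is bounded, there is a constant $c_1$ so that, for all large $t$,
$$\frac{|x-x'|^2+h^2+h'^2}{h'}\ \ge\ \frac{(t-c_1)^2}{h_2}\ >\ \frac{(t+c_1)^2}{h_1}\ \ge\ \frac{|x-x_1|^2+h^2+h_1^2}{h_1}.$$
By \eqref{eq:dist}, there is a neighborhood of $\infty$ in which no bisector defined by a lower point meets $D$.
\end{proof}

\begin{Cor}\label{cor:one}
For a geometrically finite group with at most one irrational cusp, the following are equivalent:
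\begin{itemize}
\item[(i)] it has a finite-sided fundamental polyhedron;
\item[(ii)] it has a finite-sided Dirichlet polyhedron;
\item[(iii)] every cusp has trivial kernel.
\end{itemize}
\end{Cor}
\begin{proof}
Clearly (ii) implies (i). By Theorem \ref{thm:criterion}, (i) implies (iii), and (iii) implies (ii).
\end{proof}

\s
\noindent
{\bf Remark.} If the kernel $K_i$ at $p_i$ is not trivial, we can still carry out the construction in the proof of Theorem \ref{thm:criterion}, choosing $y_i$ with stabilizer exactly $K_i$. The cell $D(y_i)$ is then finite-sided and $K_i$-invariant. Intersecting each cell with a Dirichlet polyhedron for the finite group $K_i$, we obtain finite-sided polyhedra whose translates cover $\Hn$ and have disjoint interiors. What the theorem shows is that this can never be done so that the translates meet along whole sides.

%%%%%%%%%%%%%%
\section{Some groups with no finite-sided fundamental polyhedron}

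\subsection{Generators}
Let $n\ge4$, and write the points of $\Em$ as $(z,t,v)\in{\mathbb C}\times{\mathbb R}\times{\mathbb R}^{n-4}$. For $\theta\in{\mathbb R}$, we define the commuting transformations
$$a(z,t,v)=(e^{i\theta}z,\,t+1,\,v),\qquad \sigma(z,t,v)=(-z,\,t,\,v).$$
Fix $q\ge0$, and choose $2q$ disjoint closed round balls $B_1,B'_1,\ldots,B_q,B'_q$ in the set $\{\Im(z)>0,\ 0<t<1\}$. For each $j$, let $b_j$ be an orientation-preserving M\"obius transformation mapping the exterior of $B_j$ onto the interior of $B'_j$. Regarding all of these as isometries of $\Hn$, we set
$$\Gamma_\theta=\langle a,\sigma,b_1,\ldots,b_q\rangle,\qquad
\Gamma'_\theta=\langle a,b_1,\ldots,b_q,\sigma b_1\sigma,\ldots,\sigma b_q\sigma\rangle .$$
Let $P$ be the polyhedron lying above the slab $\{0\le t\le1\}$, and outside the half-balls over the $4q$ balls $B_j$, $B'_j$, $\sigma(B_j)$, $\sigma(B'_j)$. Its sides are $4q+2$ disjoint hyperplanes. The two vertical sides touch at $\infty$; any other two sides have disjoint closures, and so are at positive distance.

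\begin{Prop}\label{prop:free}
The group $\Gamma'_\theta$ is discrete, it is free on the given $2q+1$ generators, and $P$ is a fundamental polyhedron for it. It has exactly one cusp, and the stabilizer of $\infty$ is generated by $a$.
\end{Prop}
\begin{proof}
The generators pair the sides of $P$, and each maps the half-space containing $P$, bounded by one side of a pair, onto the half-space not containing $P$, bounded by the other. By the usual ping-pong argument, the group is free and discrete, and the translates of $P$ have disjoint interiors and are attached along whole sides in the pattern of a tree. Each point of their union has a neighborhood covered by at most two of them.

If their union were not all of $\Hn$, some segment of finite length starting inside $P$ would pass through infinitely many translates in succession. It could join two sides at positive distance only finitely often. From some point on, it would therefore enter and leave each translate through the images of the two vertical sides. These translates would then be $\gamma a^j(P)$, with $\gamma$ fixed and $j\to\pm\infty$. This is impossible, for they leave every compact set. Hence $P$ is a fundamental polyhedron, and $\Gamma'_\theta$ is geometrically finite.

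Let $p$ be any parabolic fixed point, and normalize it to be $\infty$. By Proposition \ref{prop:cross}, some translate of $P$ is tall. By Proposition \ref{prop:volume}, its cross-section is neither a half-space nor the whole space, and so it has at least two sides. Hence $p$ lies on the closures of two sides of that translate, and is equivalent to the original point $\infty$. At that point, the cross-sections of the tiles $a^j(P)$ already cover $\Em$. Hence there are no other tall tiles, and the stabilizer is generated by $a$.
\end{proof}

\subsection{Dependence on the angle}

\begin{Thm}\label{thm:example}
For every $n\ge4$ and every $\theta$, the group $\Gamma_\theta$ is an orientation-preserving geometrically finite Kleinian group, isomorphic to the free product of ${\mathbb Z}\times{\mathbb Z}/2$ with a free group of rank $q$. It has a finite-sided fundamental polyhedron if and only if $\theta/\pi$ is rational. If $\theta/\pi$ is irrational, it has no finite fundamental system.
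\end{Thm}
\begin{proof}
Conjugation by $\sigma$ fixes $a$, and interchanges $b_j$ and $\sigma b_j\sigma$. Since the free group $\Gamma'_\theta$ does not contain $\sigma$, the group $\Gamma_\theta$ is the semidirect product of $\Gamma'_\theta$ and $\langle\sigma\rangle$. This gives the isomorphism, and shows that $\Gamma_\theta$ is discrete and geometrically finite. By Proposition \ref{prop:free}, it has exactly one cusp, with stabilizer $G=\langle a,\sigma\rangle$.

If $\theta/\pi$ is rational, some power of $a$ is a translation. Then the cusp is rational, and Corollary \ref{cor:one} gives a finite-sided fundamental polyhedron. If $\theta/\pi$ is irrational, then $T$ is the group of all rotations of the $z$-plane, and the axis is $\{z=0\}$. Hence $\sigma$ lies in the kernel, and Theorem \ref{thm:criterion} applies.
\end{proof}

If $2q\ge n$, we can choose the balls so that no affine hyperplane of $\Em$ meets all of them. Since the limit set contains $\infty$, together with a fixed point of some $b_j$ in each ball, it then lies in no proper round subsphere. In this case, $\Gamma_\theta$ leaves no proper totally geodesic subspace of $\Hn$ invariant.

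\begin{Cor}
In every dimension $n\ge4$, the property of having a finite-sided fundamental polyhedron is strictly stronger than geometric finiteness, and it is not preserved under extensions of index two. In the continuous family $\Gamma_\theta$, both the groups having this property and the groups lacking it are dense.
\end{Cor}
\begin{proof}
This follows from Proposition \ref{prop:free} and Theorem \ref{thm:example}.
\end{proof}

\end{document}
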